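\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Potential-independent upper limits on semileptonic $B_c$-meson decays to radially excited charmonium states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Published branching fractions for $B_c\to\eta_c(nS)l\nu$ and $B_c\to\psi(nS)l\nu$, $n=2,3$, differ by up to four orders of magnitude. We bound them without choosing a wave function. Through first order in the quark velocity, each spin doublet is described by two form factors. We prove a sum-rule inequality for each of them, valid at every recoil and for every flavor-independent potential that is increasing and concave, as the static potential of QCD is. The scale of the leading inequality is the measured mass defect $2\bar M_{b\bar c}-\bar M_{c\bar c}-\bar M_{b\bar b}\simeq133$ MeV. To this order the branching fractions in the $e$ ($\tau$) modes cannot exceed $0.28\%$ ($0.012\%$) for $\eta_c(2S)$, $0.47\%$ ($0.023\%$) for $\psi(2S)$, $0.077\%$ ($0.00084\%$) for $\eta_c(3S)$ and $0.14\%$ ($0.0017\%$) for $\psi(3S)$. Seven of the eight predictions of the relativistic independent quark model lie above these limits, by factors between 1.8 and 30. Five perturbative QCD central values also exceed them. Recent light-front results respect the individual limits, but their $2S$ and $3S$ form factors together give twice the allowed sum at zero recoil.
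\end{abstract}

\section{Introduction}

The ratio ${\cal R}_{J/\psi}$ of the tauonic and muonic $B_c\to J/\psi$ branching fractions, measured by LHCb \cite{LHCb}, has become a standard test of lepton flavor universality. Its form factors are known from lattice QCD \cite{HPQCD} and constrained by unitarity \cite{CLL}. Decays to radially excited charmonia feed down into this measurement and could provide similar tests. For them, as far as we know, neither kind of control is available.

These decays have been calculated in the relativistic quark model \cite{EFG}, QCD sum rules \cite{Kiselev}, perturbative QCD (pQCD) \cite{Rui} and the Bethe--Salpeter (BS) approach \cite{Zhou}. Nayak, Dash, Kar and Barik \cite{RIQ} treated the $2S$ and $3S$ states, including lepton mass effects, in the relativistic independent quark (RIQ) model. A covariant light-front quark model (CLFQM) calculation followed \cite{Sun}. In the compilation of Ref.~\cite{RIQ}, the branching fraction for $\psi(2S)e\nu$ ranges from $0.014\%$ to $1.34\%$, and that for $\psi(3S)\tau\nu$ from $3.6\times10^{-6}\,\%$ to $0.051\%$. The overlap with a state that has nodes is very sensitive to the assumed wave functions, so one more model would not settle the matter. We look instead for statements that hold for all admissible wave functions.

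Our argument has several antecedents. The inequality $2M_{b\bar c}\ge M_{c\bar c}+M_{b\bar b}$ is a classical consequence of flavor independence \cite{BM,NL}. Concavity of the potential and the $1P$--$1S$ spacing were used to bound the $B_c$ mass from above in Ref.~\cite{Bagan}. Energy-weighted sum rules for $b\to c$ transitions go back to Refs.~\cite{Voloshin,BSUV}, and their potential-model form was studied in Ref.~\cite{LeY}. In the heavy quark limit, sum rules also bound the zero-recoil slopes of $B$ transitions to radial excitations \cite{radial}. Those bounds do not carry over to the $B_c$, whose wave function changes when $b$ turns into $c$.

The present work adds the following. (1) We turn the mass inequality into a sum rule at arbitrary recoil, in which its measured defect limits the strength of all radial excitations together (Theorem~\ref{thF}). (2) We bound the first-order form factor by an optimal pure number (Theorem~\ref{thG}). (3) We obtain limits on all eight charmonium branching fractions of Ref.~\cite{RIQ}. To our knowledge these are the first potential-independent limits on these decays. The theorems are exact statements about the Schr\"odinger equation. Their application to QCD neglects corrections of order $v^2$ and short-distance corrections of order $\alpha_s$ to the current.

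Section 2 gives the rate formula. Section 3 derives the amplitudes and the two inequalities. Section 4 evaluates the limits and compares them with earlier predictions, and Section 5 concludes. The Appendices contain two lemmas on ground states and the details of the integration.

\section{General formalism and kinematics}

Let $M$ and $m$ be the masses of the $B_c$ and of the final meson. In the $B_c$ rest frame the final meson has energy $E_k$ and momentum $k$ along the third axis. We write
\begin{equation}
q_0=M-E_k,\qquad q^2=q_0^2-k^2,\qquad u=\frac km,\qquad y=\frac{m_l^2}{q^2}.
\end{equation}
In terms of helicity amplitudes the rate is \cite{KS}
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2\,kq^2}{96\pi^3M^2}(1-y)^2
\Big[\Big(1+\frac y2\Big)\big(|H_+|^2+|H_-|^2+|H_0|^2\big)+\frac{3y}{2}|H_t|^2\Big].
\label{rate}
\end{equation}
The transverse no-flip rate $\Gamma_U$ is obtained by replacing the square bracket by $|H_+|^2+|H_-|^2$. If the hadronic matrix element is written as $\sqrt{4ME_k}\,J^\alpha$, then up to phases
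\begin{equation}
H_t=\sqrt{\frac{4ME_k}{q^2}}\,(q_0J^0+kJ^3),\qquad
H_0=\sqrt{\frac{4ME_k}{q^2}}\,(kJ^0+q_0J^3),
\label{hel}
\end{equation}
and $H_\pm$ are $\sqrt{4ME_k}$ times the circular components of $\bm J$.

\section{Transition amplitude and bounds on the form factors}

\subsection{Transition amplitude}

Put $\epsilon=m_c/m_b$ and $\mu=m_c/(1+\epsilon)$. Up to corrections of relative order $v^2$, the $b\bar c$, $c\bar c$ and $b\bar b$ systems are described by
\begin{equation}
H(s)=\frac{s^3\bm p^2}{2\mu}+V(r)
\end{equation}
at $s=1$, $s_c$ and $s_b$, respectively, where
\begin{equation}
s_c^3=\frac{2}{1+\epsilon},\qquad s_b^3=\frac{2\epsilon}{1+\epsilon},\qquad s_c^3+s_b^3=2 .
\end{equation}
Throughout, $V$ is continuous for $r>0$ and no more singular than $1/r$, and the ground-state energies $E(s)$ are isolated eigenvalues. Further conditions are stated where they are used. The static potential of QCD is non-decreasing and concave \cite{Bachas}. So are the Cornell, logarithmic and screened potentials used in spectroscopy.

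We denote the $B_c$ state by $|B\rangle$, its positive wave function by $\phi(r)$, and expectation values in it by $\langle\cdots\rangle$. We set $w=-\phi'/\phi$. The charmonium $S$ states $|n\rangle$ are taken real, and $\Delta_n$ is their energy above the $1S$ level. Sums over $n$ include any continuum.

We count the recoil $u$, which is below $0.58$ in these decays, as being of the order of the internal velocity $v$. Let the $b$ quark have momentum $\bm p$. The outgoing $c$ quark then has momentum $\bm p+2\bm\kappa$, and the final relative momentum is $\bm p+\bm\kappa$, where $\kappa=m_cu$ up to relative order $v^2$. With $\bm v_b=\bm p/m_b$ and $\bm v_c=(\bm p+2\bm\kappa)/m_c$, the Pauli reduction of the current through first order is
\begin{equation}
\begin{aligned}
{\cal V}^0&=1,&\qquad \vec{\cal V}&=\tfrac12(\bm v_c+\bm v_b)+\tfrac i2\,\bm\sigma\times(\bm v_c-\bm v_b),\\
\vec{\cal A}&=\bm\sigma,&{\cal A}^0&=\tfrac12\,\bm\sigma\cdot(\bm v_c+\bm v_b).
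\end{aligned}
\end{equation}

Between $S$ states only the component of $\bm p$ along $\bm\kappa$ contributes. Averaging over angles leaves two real form factors,
\begin{align}
F_n&=\langle n|e^{i\bm\kappa\cdot\bm r}|B\rangle=\langle n|j_0|B\rangle,\label{Fdef}\\
G_n&=\langle n|e^{i\bm\kappa\cdot\bm r}\Big(\frac12+\frac{p_3}{\kappa}\Big)|B\rangle
=\langle n|\frac{j_0}{2}-\frac{j_1w}{\kappa}|B\rangle .\label{Gdef}
\end{align}
The spherical Bessel functions have argument $x=\kappa r$. This is of order one, and we never expand in it. The orbital matrix elements of $\frac12(\bm v_c\pm\bm v_b)_3$ are
\begin{equation}
U_\pm=u\Big[\frac{3\mp\epsilon}{4}F_n+\frac{1\pm\epsilon}{2}G_n\Big].
\label{U}
\end{equation}

The unit spin operator leads to the singlet final state, and $\bm\sigma$ leads to the triplet. Thus $(J^0,J^3)=(F_n,U_+)$ for $\eta_c(nS)$. For $\psi(nS)$ one has $(J^0,J^3)=(U_+,F_n)$ for longitudinal polarization, and the circular components are $F_n\mp U_-$. This is the heavy quark spin symmetry of $B_c$ decays \cite{spin}, written in the rest frame.

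Inserting these currents in Eqs.~(\ref{rate}) and (\ref{hel}), and using $|dq^2|=2Mk\,dk/E_k$, gives
\begin{equation}
\Gamma=\frac{G_F^2|V_{cb}|^2}{12\pi^3}\,I,\qquad I=\int_0^{k_{\max}}dk\,k^2(1-y)^2\,W,
\label{I}
\end{equation}
where $k_{\max}$ corresponds to $q^2=m_l^2$, and
\begin{align}
W_{\eta_c}&=\Big(1+\frac y2\Big)(kF_n+q_0U_+)^2+\frac{3y}{2}(q_0F_n+kU_+)^2,\label{WP}\\
W_{\psi}&=\Big(1+\frac y2\Big)\Big[2q^2(F_n^2+U_-^2)+(q_0F_n+kU_+)^2\Big]+\frac{3y}{2}(kF_n+q_0U_+)^2.\label{WV}
\end{align}
Both are quadratic forms in $(F_n,G_n)$ with non-negative coefficients. Upper bounds on $|F_n|$ and $|G_n|$ therefore give upper bounds on the rates.

\subsection{Bounds on the weak decay form factors}

Let $\bar M$ denote a spin-averaged ground-state mass. The quark masses cancel in the defect
\begin{equation}
\delta=2\bar M_{b\bar c}-\bar M_{c\bar c}-\bar M_{b\bar b}=2E(1)-E(s_c)-E(s_b).
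\end{equation}
With $\Delta_P$ the $1P$--$1S$ spacing of charmonium, define
\begin{equation}
\gamma_0=\frac{1+s_b+s_b^2}{3},\qquad d_0=\frac94\Big(1-\frac1{s_c}\Big)\Delta_P,\qquad
\delta_0=\max\Big\{\frac\delta2,\ \delta-(1-\gamma_0)(\delta+d_0)\Big\}.
\label{delta0}
\end{equation}

\begin{theorem}\label{thF}
Let $S(\kappa)=\sum_{n\ge2}\Delta_nF_n(\kappa)^2$ and $t=\kappa^2/(3\mu\delta)$.

(a) For every potential, $S\le\delta$ if $t\le1$, and $S\le\frac15(2+3t)\,\delta$ if $t\ge1$.

(b) If $V$ is concave and $t\le1$, then $S\le\delta_0+(\delta-\delta_0)\,t$.
\end{theorem}

\begin{proof}
For $0<\xi\le1$ define $s_\xi$ by $s_\xi^3=1-\xi(s_c^3-1)$. At $\xi=1$ this is bottomonium. For smaller $\xi$ it is an auxiliary system whose reduced mass lies between those of bottomonium and the $B_c$. Since $H$ is affine in $s^3$, we have $\xi H(s_c)+H(s_\xi)=(1+\xi)H(1)$. Hence
\begin{equation}
[H(s_c)-E(s_c)]+\frac1\xi[H(s_\xi)-E(s_\xi)]=\Big(1+\frac1\xi\Big)[H(1)-E(1)]+C(\xi),
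\label{op}
\end{equation}
where
\begin{equation}
C(\xi)=\frac{E(1)-E(s_\xi)}{\xi}-d,\qquad d=E(s_c)-E(1),\qquad C(1)=\delta .
\label{C}
\end{equation}

For a real function $f$, the Schr\"odinger equation and one integration by parts give
\begin{equation}
\langle f\phi|H(1)-E(1)|f\phi\rangle=\frac{\langle|\nabla f|^2\rangle}{2\mu}.
\label{gs}
\end{equation}
Take the expectation value of Eq.~(\ref{op}) in $j_0\phi$. This is an $S$-wave state with components $F_n$, so the first bracket gives exactly $S(\kappa)$. With $dj_0/dx=-j_1$ we obtain the sum rule
\begin{equation}
S(\kappa)+\frac1\xi\langle j_0\phi|H(s_\xi)-E(s_\xi)|j_0\phi\rangle
=C(\xi)\langle j_0^2\rangle+\Big(1+\frac1\xi\Big)\frac{t\delta}{2}\,\langle3j_1^2\rangle .
\label{SR}
\end{equation}
The second term on the left is non-negative. Setting $\kappa=0$ shows that $C(\xi)\ge0$. The identity $\sum_L(2L+1)j_L^2=1$ implies $j_0^2+3j_1^2\le1$ at every $r$, which removes the unknown wave function:
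\begin{equation}
S(\kappa)\le\max\Big\{C(\xi),\ \Big(1+\frac1\xi\Big)\frac{t\delta}{2}\Big\}.
\label{maxb}
\end{equation}

For (a), set $\xi=1$. If $t\le1$, Eq.~(\ref{maxb}) gives $S\le\delta$. If $t\ge1$, Eq.~(\ref{SR}) gives
\[
S\le\delta\,\langle j_0^2+3tj_1^2\rangle\le\delta\,\big[1+3(t-1)\max j_1^2\big].
\]
The maximum of $|j_1|$ is $0.4362$, so $\max j_1^2<1/5$.

For (b) we need an upper bound on $C(\xi)$. By Lemma~\ref{lemE} of Appendix A, $E(s)$ is concave and $d\ge d_0$. As $s_b\le s_\xi<1$, concavity gives
\[
\frac{E(1)-E(s_\xi)}{1-s_\xi}\le\frac{E(1)-E(s_b)}{1-s_b}=\frac{\delta+d}{1-s_b}.
\]
Therefore
\[
C(\xi)\le\gamma(\xi)(\delta+d)-d,\qquad
\gamma(\xi)=\frac{1-[1-\xi(1-s_b^3)]^{1/3}}{\xi(1-s_b)} .
\]
The Taylor series of $\gamma$ has positive coefficients, so $\gamma$ is convex on $[0,1]$. Its end values are $\gamma(0)=\gamma_0$ and $\gamma(1)=1$, whence $\gamma(\xi)\le1-(1-\xi)(1-\gamma_0)$. It follows that
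\begin{equation}
C(\xi)\le\delta-(1-\xi)(1-\gamma_0)(\delta+d)\le\delta_0+(\delta-\delta_0)\,\xi .
\end{equation}
For $0<t\le1$ choose $\xi=t$ in Eq.~(\ref{maxb}). Its second entry becomes $(1+t)\delta/2$, which does not exceed $\delta_0+(\delta-\delta_0)t$ because $\delta_0\ge\delta/2$. For $t=0$ let $\xi\to0$.
\end{proof}

Only upper bounds on $C(\xi)$ were used, and they increase with $\delta$. The theorem thus remains true if $\delta$ is replaced everywhere by a larger number.

The second form factor needs no spectroscopic input. Note that a non-decreasing concave function of $r$ is also concave as a function of $r^2$.

\begin{theorem}\label{thG}
If $V$ is non-decreasing and concave as a function of $r^2$, then at every recoil
\begin{equation}
\sum_{n\ge1}G_n(\kappa)^2\le\frac1{12}\langle2j_0^2+j_2^2\rangle\le\frac16 .
\label{Gb}
\end{equation}
The constant $1/6$ is the best possible in this class.
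\end{theorem}

\begin{proof}
Since $(\phi^2)'=-2w\phi^2$, integration by parts gives
\begin{equation}
2\langle wh\rangle=\Big\langle\frac{dh}{dr}+\frac{2h}{r}\Big\rangle .
\label{ibp}
\end{equation}
Lemma~\ref{lemw} of Appendix A states that $w\ge0$ and $dw/dr\le w/r$. In particular $w$ grows at most linearly, and the boundary terms vanish for the functions $h$ used below. Taking $h=j_1^2w$ and using $dj_1/dx=j_0-2j_1/x$, we find
\[
\langle j_1^2w^2\rangle=\Big\langle\kappa wj_1\frac{dj_1}{dx}+\frac{j_1^2}{2}\frac{dw}{dr}+\frac{j_1^2w}{r}\Big\rangle
\le\kappa\Big\langle w\Big(j_0j_1-\frac{j_1^2}{2x}\Big)\Big\rangle .
\]
By Eq.~(\ref{Gdef}) and completeness of the $S$ states,
\[
\sum_nG_n^2=\Big\langle\frac{j_0^2}{4}-\frac{wj_0j_1}{\kappa}+\frac{j_1^2w^2}{\kappa^2}\Big\rangle
\le\frac14\langle j_0^2\rangle-\frac1{2\kappa}\Big\langle\frac{wj_1^2}{x}\Big\rangle .
\]
Put $a=j_1/x=(j_0+j_2)/3$. Equation~(\ref{ibp}) with $h=j_1^2/x$ gives $2\langle wj_1^2/x\rangle=\kappa\langle2aj_0-3a^2\rangle$. Thus
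\[
\sum_nG_n^2\le\frac14\langle j_0^2-2aj_0+3a^2\rangle=\frac1{12}\langle2j_0^2+j_2^2\rangle ,
\]
and $j_0^2+5j_2^2\le1$ gives the bound $1/6$. For the harmonic oscillator $dw/dr=w/r$, so the first inequality in Eq.~(\ref{Gb}) is an equality. The second becomes one as $\kappa\to0$.
\end{proof}

The oscillator also shows that Theorem~\ref{thF}(a) is not far from optimal. Choose units in which the charmonium ground state is $e^{-r^2/2}$. Then $\phi\propto e^{-\beta^2r^2/2}$ with $\beta^4=s_c^3$. With $\alpha=(1+\beta^2)/2$,
\[
F_2=\sqrt{\frac23}\Big(\frac\beta\alpha\Big)^{3/2}\Big[\frac32\Big(1-\frac1\alpha\Big)+\frac{\kappa^2}{4\alpha^2}\Big]e^{-\kappa^2/4\alpha}.
\]
For $\epsilon=0.3125$ the oscillator has $\delta/\Delta_2=0.0459$. At $t=1$ one finds $\kappa^2=0.419$ and $F_2=0.178$, so the $2S$ term alone supplies $69\%$ of the bound.

\section{Numerical results and discussion}

To allow a direct comparison we take the following inputs from Ref.~\cite{RIQ}: $m_c=1.493$ GeV, $m_b=4.777$ GeV, $|V_{cb}|=0.041$, $\tau_{B_c}=0.510$ ps, and the masses of the decaying and final mesons. The remaining masses in Table~\ref{masses} are from Ref.~\cite{PDG}, except for the $B_c^*$. We set the $B_c^*$--$B_c$ splitting to 65 MeV, following the ATLAS observation \cite{ATLAS}. A smaller splitting, such as the preliminary lattice value of 59 MeV \cite{lattice}, leaves the limits valid.

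\begin{table}[ht]
\centering
\caption{Meson masses in MeV. The $\eta_c(3S)$ mass is the theoretical value used in Ref.~\cite{RIQ}. The charmonium $1P$ centroid is at 3525.3 MeV.}
\label{masses}
\begin{tabular}{lccc}
\hline
Level & Pseudoscalar & Vector & Spin average\\
\hline
$c\bar c\,(1S)$ & 2984.1 & 3096.9 & 3068.7\\
$c\bar c\,(2S)$ & 3637 & 3686.1 & 3673.8\\
$c\bar c\,(3S)$ & 4007 & 4039.1 & 4031.1\\
$b\bar c\,(1S)$ & 6274.5 & 6339.5 & 6323.2\\
$b\bar b\,(1S)$ & 9398.7 & 9460.4 & 9445.0\\
\hline
\end{tabular}
\end{table}

These inputs give $\epsilon=0.3125$, $s_c=1.1507$, $s_b=0.7809$, $\gamma_0=0.7969$, $d_0=135$ MeV, and
\begin{equation}
\delta=133\ {\rm MeV},\qquad\delta_0=79\ {\rm MeV},\qquad\Delta_2=605\ {\rm MeV},\qquad\Delta_3=962\ {\rm MeV}.
\end{equation}
The recoil variable is $t=4.91u^2$, and the whole phase space of the $\tau$ modes has $t<1$. There, Theorem~\ref{thF}(a) gives $F_2^2\le0.22$ and $F_3^2\le0.14$ for a potential of any shape.

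For non-decreasing concave potentials, the two theorems give at all recoils
\begin{equation}
\sum_{n\ge2}\Delta_nF_n^2\le\Phi(u)\equiv\max\{79+266u^2,\ 53.2+392u^2\}\ {\rm MeV},\qquad |G_n|\le\frac1{\sqrt6}.
\label{Phi}
\end{equation}
In particular $|F_2|\le0.362$ and $|F_3|\le0.287$ at zero recoil. We insert $F_n=\sqrt{\Phi/\Delta_n}$ and $G_n=1/\sqrt6$ in Eqs.~(\ref{U})--(\ref{WV}). The integrals are listed in Appendix B, and the limits in Table~\ref{BR}.

\begin{table}[ht]
\centering
\caption{Upper limits on the branching fractions (in \%) and published central values. Entries above the limit are in bold type. References \cite{Rui,Sun} use an $\eta_c(3S)$ mass of 3940 MeV, which gives somewhat more phase space.}
\label{BR}
\begin{tabular}{lccccc}
\hline
Final state & Upper limit & RIQ \cite{RIQ} & pQCD \cite{Rui} & CLFQM \cite{Sun} & BS \cite{Zhou}\\
\hline
$\eta_c(2S)e\nu$ & 0.28 & 0.22 & \textbf{0.77} & 0.091 & 0.050\\
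$\eta_c(2S)\tau\nu$ & 0.012 & \textbf{0.03} & \textbf{0.053} & 0.0082 & 0.0026\\
$\psi(2S)e\nu$ & 0.47 & \textbf{1.341} & \textbf{1.2} & 0.234 & 0.082\\
$\psi(2S)\tau\nu$ & 0.023 & \textbf{0.114} & \textbf{0.084} & 0.016 & 0.0041\\
$\eta_c(3S)e\nu$ & 0.077 & \textbf{0.14} & \textbf{0.14} & 0.033 & 0.0041\\
$\eta_c(3S)\tau\nu$ & $8.4\times10^{-4}$ & \textbf{0.003} & $1.9\times10^{-4}$ & $3.9\times10^{-4}$ & $4.3\times10^{-5}$\\
$\psi(3S)e\nu$ & 0.14 & \textbf{0.658} & 0.036 & 0.073 & 0.011\\
$\psi(3S)\tau\nu$ & 0.0017 & \textbf{0.051} & $3.8\times10^{-5}$ & $5.8\times10^{-4}$ & $1.0\times10^{-4}$\\
\hline
\end{tabular}
\end{table}

Seven RIQ predictions exceed the limits. The excess is a factor of 2.9 for $\psi(2S)e\nu$, 5 for $\psi(2S)\tau\nu$, 4.7 for $\psi(3S)e\nu$ and 30 for $\psi(3S)\tau\nu$. Most of the RIQ rate in the last mode comes from the scalar helicity term, and the spectrum reported in Ref.~\cite{RIQ} rises steeply at zero recoil. By Eq.~(\ref{hel}), $H_t$ for a vector meson must vanish there.

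The transverse rates give a cleaner test, since they contain no term linear in $v$. They are compared in Table~\ref{TU}. The RIQ values are four to ten times the limits. To reach them, the omitted corrections would have to more than double the largest allowed amplitude.

\begin{table}[ht]
\centering
\caption{Transverse no-flip rates $\Gamma_U$ in units of $10^{-15}$ GeV.}
\label{TU}
\begin{tabular}{lcccc}
\hline
 & $\psi(2S)e\nu$ & $\psi(2S)\tau\nu$ & $\psi(3S)e\nu$ & $\psi(3S)\tau\nu$\\
\hline
Upper limit & 2.2 & 0.12 & 0.62 & 0.0090\\
RIQ \cite{RIQ} & 9.236 & 0.688 & 4.678 & 0.09\\
\hline
\end{tabular}
\end{table}

Each entry of Table~\ref{BR} lets one state exhaust the sum rule, so Eq.~(\ref{Phi}) is stronger than the table. The CLFQM results illustrate this. At zero recoil $F_n=(M+m)A_1/(2\sqrt{Mm})$, where $A_1$ is the usual axial form factor. Reference \cite{Sun} finds $A_1(q^2_{\max})=0.35$ for $\psi(2S)$ and $0.28$ for $\psi(3S)$. These values give
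\begin{equation}
\Delta_2F_2^2+\Delta_3F_3^2\simeq159\ {\rm MeV}.
\end{equation}
This is twice $\delta_0$, and it also exceeds the bound $\delta$ that holds for a potential of any shape.

We have not bounded the complete corrections of order $v^2$, but three parts of them can be assessed.

First, a local potential proportional to $1/m_1+1/m_2$ is linear in $s^3$. It leaves Eq.~(\ref{op}) and Theorem~\ref{thF}(a) intact.

Second, add to the spin-singlet Hamiltonians a regular hyperfine term $-A(r)/(m_1m_2)$ with $A\ge0$. Then
\[
H_{c\bar c}+H_{b\bar b}=2H_{b\bar c}-A(r)\,(m_c^{-1}-m_b^{-1})^2\le2H_{b\bar c}.
\]
The proof of Theorem~\ref{thF}(a) goes through for the $\eta_c(nS)$ states, to all orders in $A$, with pseudoscalar masses in place of spin averages. The ratio $\delta/\Delta_2$ changes from $0.22$ to $166/653=0.25$.

Third, at zero recoil the second-order term of the one-body current adds $-\lambda\langle n|\bm p^2|B\rangle$ to $F_n$. Here $8\lambda=(m_c^{-1}-m_b^{-1})^2$ for $\eta_c$, and $8\lambda=m_c^{-2}+m_b^{-2}+2/(3m_bm_c)$ for $\psi$ (cf.\ Ref.~\cite{BSUV}). The matrix element of $H(s_c)-H(1)$ gives
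\[
\tfrac12(m_c^{-1}-m_b^{-1})\,\langle n|\bm p^2|B\rangle=(\Delta_n+d)\,F_n(0),\qquad d>0 .
\]
This correction is therefore always opposite in sign to the leading term.

The remaining relativistic effects may change the amplitudes by some tens of percent. An excess by a factor of about two in a rate, or in the sum rule, shows that a prediction depends on such effects. It does not by itself exclude that prediction in QCD. The excesses in Table~\ref{TU} are well beyond this size.

\section{Summary and conclusion}

We have bounded the $B_c\to\eta_c(nS)$ and $B_c\to\psi(nS)$ form factors over the whole kinematic range, through first order in the quark velocity, for every non-decreasing concave flavor-independent potential. The $B_c$ Hamiltonian is the mean of the charmonium and bottomonium Hamiltonians. The small defect of the corresponding mass inequality then leaves little strength for radial excitations, even at finite recoil. The first-order form factors obey $\sum_nG_n^2\le1/6$.

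The resulting limits require only meson masses, the two quark masses, $|V_{cb}|$ and the $B_c$ lifetime. They remove the upper part of the published range in all eight channels, including the percent-level predictions for $B_c\to\psi(2S)e\nu$. They also cap the $\psi(2S)$ feed-down in measurements of ${\cal R}_{J/\psi}$.

The method gives upper limits only. It does not determine the ratios ${\cal R}$, and the quotient of two limits is not a prediction for them. It also does not apply to the $D^{(*)}(nS)$ modes of Ref.~\cite{RIQ}, in which the final quark is relativistic.

\appendix
\section{PROPERTIES OF THE GROUND STATES}

The estimates in the first lemma are those of Refs.~\cite{BM,Bagan}. The second lemma is an oscillator comparison of the kind developed in Ref.~\cite{GM}. We include the proofs for completeness.

\begin{lemma}\label{lemE}
If $V$ is concave, then $E(s)$ is concave and $E(s_c)-E(1)\ge d_0$.
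\end{lemma}

\begin{proof}
The dilation $\bm r\to s\bm r$ turns $H(s)$ into $s\bm p^2/(2\mu)+V(sr)$. Every expectation value of this operator is concave in $s$, and so is their infimum $E(s)$.

Let $T_c=\langle\bm p^2\rangle_c/m_c$ be the kinetic energy of the charmonium ground state $\phi_c$. The Hellmann--Feynman theorem gives $E'(s_c)=3T_c/s_c$. By concavity,
\[
E(s_c)-E(1)\ge(s_c-1)E'(s_c)=3T_c\,(1-1/s_c).
\]
Now use $r\cos\theta\,\phi_c$ as a $P$-wave trial function. The charmonium analogue of Eq.~(\ref{gs}) gives $\Delta_P\le3/(m_c\langle r^2\rangle_c)$. The uncertainty relation $\langle\bm p^2\rangle_c\langle r^2\rangle_c\ge9/4$ then yields $T_c\ge\frac34\Delta_P$.
\end{proof}

\begin{lemma}\label{lemw}
If $V$ is non-decreasing and concave as a function of $r^2$, then $w\ge0$ and $w/r$ is non-increasing.
\end{lemma}

\begin{proof}
For $b\ge0$ put $g=e^{-br^2/2}$ and
\[
\Omega=r^2(\phi g'-g\phi')=r^2\phi g\,(w-br).
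\]
This function vanishes at $r=0$. It also vanishes at infinity, since $\phi$ decays exponentially. The Schr\"odinger equation gives
\[
\Omega'=r^2\phi g\,Q,\qquad Q=b^2r^2-3b-2\mu\,[V(r)-E(1)].
\]
For $b=0$ the function $Q$ is non-increasing, so $\Omega$ first rises and then falls. Hence $\Omega\ge0$ and $w\ge0$.

Suppose that $w(r_1)/r_1<w(r_2)/r_2$ for some $r_1<r_2$, and choose $b$ strictly between these values. Then $\Omega(r_1)<0<\Omega(r_2)$. So $Q$ is negative somewhere in $(0,r_1)$, positive somewhere in $(r_1,r_2)$, and negative somewhere beyond $r_2$. This is impossible, because $Q$ is convex in $r^2$.
\end{proof}

\section{PHASE-SPACE INTEGRALS}

With the ceilings of Eq.~(\ref{Phi}), Eq.~(\ref{U}) becomes
\[
U_+=u\,(0.672F_n+0.268),\qquad U_-=u\,(0.828F_n+0.140),\qquad F_n=\sqrt{\Phi(u)/\Delta_n}.
\]
We neglect the electron mass. The integrand of Eq.~(\ref{I}) is even in $k$ and vanishes at $k=0$. The seven-point Gauss--Legendre rule on $[-k_{\max},k_{\max}]$, which is exact through degree 13, therefore needs only three values and can be applied by hand:
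\[
I\simeq k_{\max}^3\,(0.06289f_1+0.15380f_2+0.11664f_3).
\]
Here $f_i$ is $(1-y)^2W$ at $k^2/k_{\max}^2=0.16471$, $0.54987$ and $0.90081$. For $\Gamma_U$ one uses $W=2q^2(F_n^2+U_-^2)$. The values are listed in Table~\ref{nodes}.

With $I$ in GeV$^5$, the width is $6.146\times10^{-16}I$ GeV and the branching fraction is $4.762\times10^{-4}I$. The limits in Tables~\ref{BR} and \ref{TU} include an allowance of $1\%$ for the quadrature and are rounded upward.

\begin{table}[ht]
\centering
\caption{Integrand values (GeV$^2$) and integrals (GeV$^5$).}
\label{nodes}
\begin{tabular}{lccccc}
\hline
Rate & $k_{\max}$ (GeV) & $f_1$ & $f_2$ & $f_3$ & $I$\\
\hline
$\eta_c(2S)e\nu$ & 2.083 & 0.418 & 1.627 & 3.126 & 5.80\\
$\eta_c(2S)\tau\nu$ & 1.515 & 0.266 & 0.298 & 0.048 & 0.237\\
$\psi(2S)e\nu$ & 2.054 & 2.974 & 3.411 & 3.437 & 9.65\\
$\psi(2S)\tau\nu$ & 1.470 & 0.859 & 0.540 & 0.062 & 0.459\\
$\eta_c(3S)e\nu$ & 1.858 & 0.179 & 0.662 & 1.165 & 1.60\\
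$\eta_c(3S)\tau\nu$ & 1.137 & 0.0641 & 0.0469 & 0.0051 & 0.0174\\
$\psi(3S)e\nu$ & 1.837 & 1.320 & 1.405 & 1.311 & 2.80\\
$\psi(3S)\tau\nu$ & 1.098 & 0.1871 & 0.0897 & 0.0073 & 0.0350\\
\hline
$\Gamma_U$, $\psi(2S)e\nu$ & 2.054 & 1.815 & 1.459 & 0.451 & 3.39\\
$\Gamma_U$, $\psi(2S)\tau\nu$ & 1.470 & 0.418 & 0.196 & 0.015 & 0.185\\
$\Gamma_U$, $\psi(3S)e\nu$ & 1.837 & 0.801 & 0.586 & 0.162 & 0.988\\
$\Gamma_U$, $\psi(3S)\tau\nu$ & 1.098 & 0.0874 & 0.0337 & 0.0022 & 0.01447\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{LHCb} LHCb Collaboration, Phys. Rev. Lett. \textbf{120}, 121801 (2018); arXiv:2606.10018.
\bibitem{HPQCD} J. Harrison, C. T. H. Davies, A. Lytle, Phys. Rev. D \textbf{102}, 094518 (2020).
\bibitem{CLL} T. D. Cohen, H. Lamm, R. F. Lebed, arXiv:1807.02730.
\bibitem{EFG} D. Ebert, R. N. Faustov, V. O. Galkin, arXiv:hep-ph/0306306; Phys. Rev. D \textbf{82}, 034019 (2010).
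\bibitem{Kiselev} V. V. Kiselev, arXiv:hep-ph/0211021.
\bibitem{Rui} Z. Rui, H. Li, G.-X. Wang, Y. Xiao, arXiv:1602.08918.
\bibitem{Zhou} T. Zhou, T. Wang, Y. Jiang, L. Huo, G.-L. Wang, arXiv:2006.05704.
\bibitem{RIQ} L. Nayak, P. C. Dash, S. Kar, N. Barik, arXiv:2204.04453.
\bibitem{Sun} Z.-J. Sun, S.-Y. Wang, Z.-Q. Zhang, Y.-Y. Yang, Z.-Y. Zhang, arXiv:2308.03114.
\bibitem{BM} R. A. Bertlmann, A. Martin, Nucl. Phys. B \textbf{168}, 111 (1980).
\bibitem{NL} S. Nussinov, M. A. Lampert, arXiv:hep-ph/9911532.
\bibitem{Bagan} E. Bagan, H. G. Dosch, P. Gosdzinsky, S. Narison, J.-M. Richard, arXiv:hep-ph/9403208.
\bibitem{Voloshin} M. B. Voloshin, Phys. Rev. D \textbf{46}, 3062 (1992).
\bibitem{BSUV} I. Bigi, M. Shifman, N. G. Uraltsev, A. Vainshtein, Phys. Rev. D \textbf{52}, 196 (1995).
\bibitem{LeY} A. Le Yaouanc et al., arXiv:hep-ph/0004246.
\bibitem{radial} \emph{Unexpected pattern of transitions to radial excitations by heavy quark current}, arXiv:1705.05667, and references therein.
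\bibitem{KS} J. G. K\"orner, G. A. Schuler, Z. Phys. C \textbf{46}, 93 (1990).
\bibitem{Bachas} C. Bachas, Phys. Rev. D \textbf{33}, 2723 (1986).
\bibitem{spin} E. Jenkins, M. Luke, A. V. Manohar, M. J. Savage, Nucl. Phys. B \textbf{390}, 463 (1993); P. Colangelo et al., arXiv:2205.08933.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2605.16228.
\bibitem{lattice} N. S. Dhindsa, D. Chakraborty, N. Mathur, arXiv:2611.01638.
\bibitem{GM} H. Grosse, A. Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\end{thebibliography}

\end{document}
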